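\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\bs}{\boldsymbol}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bo}{{\boldsymbol\omega}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bN}{{\bf N}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\be}{{\bf e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\CC}{{\mathbb C}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{All integrable cases of a gyrostat\\ in several constant fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A gyrostat with a fixed point in two or more independent constant
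fields is a Hamiltonian system with three degrees of freedom. We
determine all values of the inertia tensor, the gyrostatic momentum
and the field parameters for which it is Liouville integrable with
meromorphic integrals. There are exactly two cases: the Kowalevski
gyrostat in two fields, and the spherical top without a rotor. For a
dynamically asymmetric gyrostat, and for all symmetric ones outside
an explicit family, we prove that there is no meromorphic integral at
all independent of the energy. The main tool is a criterion of
non-integrability which requires neither a particular solution nor
any regularity of the integrals in a small parameter.
\end{abstract}

\section{Introduction}\label{sec1}

The top of S.\,Kowalevski \cite{Kowa} stays integrable when it
carries a rotor and is placed in two constant fields, such as a
gravitational and a magnetic one. The integral of degree four was
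extended to this problem by O.I.\,Bogoyavlensky \cite{Bogo} and
H.\,Yehia \cite{Yeh}. The last integral was obtained by A.G.\,Reyman
and M.A.\,Semenov-Tian-Shansky \cite{ReySem}; see also
\cite{BobReySem}. In general this system has no cyclic coordinate.
M.P.\,Kharlamov \cite{Kh} found its critical set and the equations of
its bifurcation diagram, and the phase topology in the absence of the
rotor is described in \cite{KhRy}. A second integrable problem is the
top with spherical inertia tensor in arbitrary constant fields, which
in quaternions becomes the Neumann system on $S^3$ (see \cite{BM}).

The study in \cite{Kh} is motivated by the exceptional position of
the Kowalevski gyrostat among the known problems of rigid body
dynamics with three degrees of freedom. One would like to know
whether other such cases exist. For a single field the corresponding
question has a long history. E.\,Husson \cite{Hus} answered it for
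algebraic integrals of the heavy top, S.L.\,Ziglin \cite{Zig} for
meromorphic integrals (see also \cite{MP}), and L.\,Gavrilov
\cite{Gav} for algebraic integrals of the heavy gyrostat. These
theorems do not apply to several fields, because an integral existing
for given intensities need not survive when one field is switched
off. Work on several fields has produced reductions and particular
motions (see, for example, \cite{BBM}, \cite{Gorr}), but we know of
no classification of the integrable cases.

This paper gives the classification. {\it A gyrostat in any number of
constant fields, not reducible to a single field, is Liouville
integrable with meromorphic integrals if and only if it is the
Kowalevski gyrostat or a spherical top without a rotor}
(Theorem~\ref{th3}). Nothing is assumed about the directions of the
rotor and of the centers of forces, and no parameter is assumed
small. Outside an explicit family of symmetric gyrostats, even one
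additional integral is impossible (Theorem~\ref{th2}).

There are two difficulties. For general parameters no explicit
non-stationary solution is available to which the Ziglin or
Morales--Ramis theory could be applied. One can instead regard the
forces as a perturbation of a fast rotation and study the branching
of solutions in complex time, following Poincar\'e and V.V.\,Kozlov
\cite{Koz}. Such arguments, including the recent version \cite{Yag},
require the integrals to be analytic or meromorphic in the small
parameter. A meromorphic integral, however, may have an essential
singularity at infinite energy.

We remove this requirement in Theorem~\ref{th1}. The limit is taken
of the positive currents defined by an integral, rather than of the
integral itself, and the holonomy supplies the necessary compactness.
The idea of obtaining flows as limits of holonomy maps comes from the
theory of holomorphic foliations \cite{Nak}, \cite{LR}, and the use
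of invariant currents goes back to \cite{Sul}. In Section~\ref{sec4}
the criterion is applied to three complex degenerations of the
gyrostat. All the problems that remain possess pendulum motions. They
are treated in Section~\ref{sec5} with the help of the theorem of
Morales-Ruiz, Ramis and Sim\'o \cite{MRS}.

\section{Gyrostat equations and complex equivalence}\label{sec2}

We use a frame $O\be_1\be_2\be_3$ attached to the body. Let
${\bs\alpha}_1,{\bs\alpha}_2,{\bs\alpha}_3$ be a positive orthonormal
basis of the inertial space, written in this frame. Expanding the
intensities of all fields in this basis, we bring the equations of
motion to the form
\begin{equation}\label{eq1}
\dot\bM=\bM\times\bo+\sum_{j=1}^3{\bf r}_j\times{\bs\alpha}_j,\qquad
\dot{\bs\alpha}_j={\bs\alpha}_j\times\bo,\qquad \bM={\bf I}\bo+\bl .
\end{equation}
The vectors $\bl,{\bf r}_j$ are real and constant, and $\bl=0$ is
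allowed. The inertia tensor ${\bf I}$ is any real positive definite
matrix. Let $U$ and $A$ be the matrices with columns ${\bs\alpha}_j$
and ${\bf r}_j$, and put ${\bf J}={\bf I}^{-1}$. The system
(\ref{eq1}) is Hamiltonian on $T^*SO(3)$ with
\begin{equation}\label{eq2}
H=\tfrac12(\bM-\bl)\cdot{\bf J}(\bM-\bl)-\tr(A^TU).
\end{equation}
If $\rk A\leqslant1$, the forces reduce to one field. Throughout the
paper the fields are {\it independent}, that is, $\rk A\geqslant2$.
For two fields this is the definition of \cite{Kh}.

We work on the complex phase space
${\mathcal P}=\CC^3\times SO(3,\CC)$ with complex time. The scalar
product is extended bilinearly, and a non-zero vector of zero square
is called isotropic. A prime denotes the derivative with respect to
$\tau=it$. Put
$$
\bN=U^T\bM,\qquad G^2=\bM\cdot\bM=\bN\cdot\bN .
$$
An {\it additional integral} is a first integral meromorphic on
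${\mathcal P}$ and functionally independent of $H$. The system is
{\it Liouville integrable} if $H$ belongs to a set of three
functionally independent meromorphic functions in involution.

The two known integrable cases are the following.
\begin{itemize}
\item[(K)] The principal moments of inertia are in the ratio $2:2:1$,
the vector $\bl$ is parallel to the symmetry axis, and all ${\bf r}_j$
are orthogonal to this axis \cite{Yeh}, \cite{ReySem}.
\item[(S)] The tensor ${\bf I}$ is scalar and $\bl=0$.
\end{itemize}
In case (S) take ${\bf I}=1$ and express $U$ as a quadratic function
of a unit quaternion $q$. The potential becomes a quadratic form
$V=q\cdot Qq$, and on the level $H=h$ we get the Neumann system
\begin{equation}\label{eq3}
q''=\left(\tfrac12Q-V+\tfrac12h\right)q .
\end{equation}
Its integrals are polynomial and even, so they descend to
${\mathcal P}$; see \cite[Ch.~IIIa]{Mum}, and \cite{DH} for multiple
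eigenvalues. For generic complex $Q$ and generic initial data the
solutions are quotients of theta functions \cite{Mum}, hence
meromorphic in time. By continuity, {\it for every complex $Q$ a
solution continued along a closed path of the time plane returns to
its initial value.}

The maps
$$
(\bM,U)\mapsto(c\Lambda\bM,\ \Lambda UD^T),\qquad
c\in\CC\setminus\{0\},\quad \Lambda,D\in SO(3,\CC),
$$
multiply the Poisson bracket by a constant. Call a Hamiltonian
{\it equivalent} to $H$ if it is obtained from $H$ by such a
substitution, multiplication by a non-zero number and addition of a
constant. Equivalence preserves both Liouville integrability and the
existence of an additional integral. The real transformations of this
kind give the parametrical reduction of \cite{Kh}. We shall use
unbounded sequences of complex ones.

For the components of a vector in the body frame write
$x_\pm=x_1\pm ix_2$. The Poisson equation
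$\dot{\bf x}={\bf x}\times\bo$ becomes
\begin{equation}\label{eq4}
x_\pm'=\mp\omega_3x_\pm\pm\omega_\pm x_3,\qquad
2x_3'=x_+\omega_--x_-\omega_+ .
\end{equation}
If two moments of inertia coincide, we normalize
${\bf J}=\diag\{1,1,1+\kappa\}$, $\kappa>-1$, and choose the frame so
that ${\bf J}\bl=(\mu_1,0,\mu)$. If $\kappa=0$, we always take
$\mu_1=0$. Up to a constant,
\begin{equation}\label{eq5}
H=\tfrac12G^2+\tfrac12\kappa M_3^2-\mu_1M_1-\mu M_3
+\bu_+\cdot\bU_++\bu_0\cdot\bU_0+\bu_-\cdot\bU_- ,
\end{equation}
where
$$
\begin{array}{ll}
\bU_\pm=U^T(\be_1\pm i\be_2), & \bU_0=U^T\be_3,\\[1mm]
\bu_\pm=-\tfrac12A^T(\be_1\mp i\be_2), & \bu_0=-A^T\be_3 .
\end{array}
$$

Identify a space vector $\bu$ with the quadratic polynomial
$$
u(s)=\bu\cdot{\bf n}(s),\qquad
{\bf n}(s)=\tfrac12\big(1-s^2,\ i(1+s^2),\ 2s\big).
$$
The discriminant of $u$ is $\bu\cdot\bu$, and the vector product is a
constant multiple of the Wronskian. The group $SO(3,\CC)$ acts on the
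roots by all fractional linear maps. In particular,
\begin{equation}\label{eq6}
u(s)\mapsto\sigma^{-1}u(\sigma s)
\end{equation}
is a complex rotation for every $\sigma\ne0$.

\begin{lemma}\label{lem1}
$(i)$ The polynomials $u_\pm$ are non-zero, and $u_+,u_0,u_-$ have no
common root on the Riemann sphere.

$(ii)$ If $u_0\ne0$, then $u_+/u_0$ is not constant. If $u_0=0$, then
$u_+/u_-$ is not constant.

$(iii)$ If $u_0=0$ or $u_+u_-/u_0^2$ is constant, then a real rotation
of the space basis and a real rotation of the body frame about
$\be_3$ give
\begin{equation}\label{eq7}
A=\diag\{a,b,d\},\qquad a,b>0,\quad d(a-b)=0 .
\end{equation}
\end{lemma}

\begin{proof}
The vector $\bu_0$ is real, $\bu_-$ is conjugate to $\bu_+$, and the
three vectors span a space of dimension $\rk A\geqslant2$. This gives
$u_\pm\ne0$ and (ii). A common root would give an isotropic vector in
$\ker A$. Together with its conjugate it spans a plane, which is
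impossible.

If $u_0=0$, then (iii) is the singular value decomposition of the
first two rows of $A$. Otherwise $u_0$ has two distinct roots, and by
(ii) $u_+$ is proportional to the square of a linear factor of $u_0$.
Hence $\bu_+\cdot\bu_+=\bu_+\cdot\bu_0=0$. Thus the rows of $A$ are
orthogonal and the first two have equal length.
\end{proof}

\section{Holonomy and meromorphic integrals}\label{sec3}

Let $\ep$ run through a sequence of positive numbers tending to zero.
All limits of holomorphic objects are locally uniform.

Let $H_\ep\to H^0$ be holomorphic Hamiltonians. Take a hypersurface
transversal to the flow of $H^0$, with coordinates $(H^0,x)$, and let
$\Sigma$ be its section by $H^0=h$. This section is symplectic, and
$X_\Phi$ denotes the Hamiltonian field of a function $\Phi$ on it. The
coordinates $x$ identify $\Sigma$ with the sections $H_\ep=h$.
Consider a path on a complex trajectory of $H^0$ with both ends on
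$\Sigma$. Following the nearby trajectories of $H_\ep$, we obtain a
local map of $\Sigma$, the {\it holonomy} along the path. It preserves
the restriction of every meromorphic integral of $H_\ep$. We recall
the classical first order formula.

\begin{lemma}\label{lem2}
Let $H_\ep=H^0_\ep+\delta_\ep V_\ep$, where $H^0_\ep\to H^0$,
$V_\ep\to V$ and $\delta_\ep\to0$. Consider a continuous family of
loops on the trajectories of $H^0$, based at the points of $\Sigma$.
Suppose that the holonomy of $H^0_\ep$ along them is the identity on
all energy levels near $h$. Then the holonomy of $H_\ep$ is
$$
{\rm id}+\delta_\ep X_\Phi+o(\delta_\ep),\qquad \Phi=\oint V\,dt .
$$
\end{lemma}

\begin{proof}
The holonomy of $H_\ep^0+\delta V_\ep$ is holomorphic in $\delta$,
equals the identity at $\delta=0$, and converges as $\ep\to0$. So it
is enough to consider $H^0+\delta V$. Extend a coordinate $x_j$ to an
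integral $f$ of $H^0$ along the loop. Its increment is
$\delta\oint\{f,V\}\,dt+O(\delta^2)$. The flow of $f$ commutes with
that of $H^0$, so this integral equals $\{f,\Phi\}$.
\end{proof}

Now let $F_\ep$ be arbitrary non-constant meromorphic functions on a
domain $B\subset\CC^n$. Call a holomorphic vector field $X$ on $B$
{\it admissible} if there are holomorphic maps $g_\ep$, defined on any
given compact subset of $B$ for small $\ep$, such that
$$
F_\ep\circ g_\ep=F_\ep,\qquad
g_\ep={\rm id}+\delta_\ep X+o(\delta_\ep),\qquad 0<\delta_\ep\to0 .
$$
No relation between the different functions $F_\ep$ is assumed.

\begin{theorem}\label{th1}
Let $\zeta$ be a non-constant holomorphic function on $B$ without
zeros. Suppose that we are given finitely many sequences of
admissible fields, each of the form
\begin{equation}\label{eq8}
X_k=\sum_{m=-r}^{r}\ \sum_{j=0}^{r}k^j\zeta^{mk}X_{mj},\qquad
k=0,1,2,\dots,
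\end{equation}
with holomorphic fields $X_{mj}$. Then the fields $X_{mj}$ with
$m\ne0$, taken from all the sequences, and their iterated commutators
do not span the tangent space at any point of $B$.
\end{theorem}

\begin{proof}
Suppose that they span it at some point, hence on an open set. Choose
a point $p$ of this set with $|\zeta(p)|\ne1$ and
$\zeta(p)^m\notin{\mathbb R}$ for $0<|m|\leqslant r$. Replace $B$ by a
small ball about $p$. Then the sets $\zeta^m(B)$ with $m\ne0$, their
complex conjugates and the point $1$ lie inside pairwise disjoint
closed discs. Let ${\mathcal W}$ be the closure of the {\it real}
linear span of the admissible fields on $B$.

{\it Step 1.} Denote by $Y_{mk}=\sum_jk^j\zeta^{mk}X_{mj}$ the $m$-th
part of (\ref{eq8}). We claim that $cY_{mk}\in{\mathcal W}$ for all
$m\ne0$ and all {\it complex} $c$. For a real polynomial
$f(t)=\sum f_lt^l$ we have
$$
\sum_lf_lX_l=\sum_{m,j}\Big(\big(t\tfrac{d}{dt}\big)^jf\Big)(\zeta^m)\,X_{mj}.
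$$
By Runge's theorem there are polynomials tending to $ct^k$ on the disc
containing $\zeta^m(B)$, to $\bar ct^k$ on the conjugate disc, and to
zero on the other discs. These limits are unchanged if we replace the
coefficients by their real parts. This proves the claim.

By the Vandermonde formula, the fields $Y_{m0},\dots,Y_{mr}$ generate
the same module over holomorphic functions as
$X_{m0},\dots,X_{mr}$. Therefore the elements of ${\mathcal W}$ and
their commutators span $\CC^n$ over ${\mathbb R}$ at $p$. By
approximation, the same is true of the admissible fields and their
commutators. Shrinking $B$, we may assume that it holds everywhere
in~$B$.

{\it Step 2.} Write locally $F_\ep=f_1/f_2$ with coprime $f_1,f_2$ and
put
$$
\Omega_\ep=i\partial\bar\partial\log(|f_1|^2+|f_2|^2).
$$
This is a well defined closed positive $(1,1)$-current. It is non-zero
on every open set and invariant under every local biholomorphism
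preserving $F_\ep$. Fix a ball $B'\Subset B$ about $p$, and multiply
$\Omega_\ep$ by a positive number so that its mass on $B'$ equals~$1$.

The flow of an admissible field for a real time $t$ is the limit of
the iterates $g_\ep^{[t/\delta_\ep]}$. By Step 1 and the
Chow--Rashevskii theorem, any point $p'\in B$ is sent to $p$ by a
finite composition of such flows within $B$. Hence a neighborhood of
$p'$ is mapped into $B'$ by biholomorphisms which preserve
$\Omega_\ep$ and converge to a biholomorphism. The masses of
$\Omega_\ep$ near $p'$ are therefore bounded uniformly in $\ep$. A
subsequence of $\Omega_\ep$ converges weakly on $B$ to a closed
positive current $\Omega$. Its mass on $\overline{B'}$ is at least
$1$, and it is invariant under the real flows of all admissible
fields. Thus ${\mathcal L}_{X+\bar X}\Omega=0$ for all
$X\in{\mathcal W}$.

{\it Step 3.} Fix $m\ne0$ and put $\eta_k=\iota_{Y_{mk}}\Omega$. Both
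$Y_{mk}$ and $iY_{mk}$ belong to ${\mathcal W}$, so
$d\eta_k={\mathcal L}_{Y_{mk}}\Omega=0$. The current $\eta_k$ has type
$(0,1)$, and the equation $\partial\eta_k=0$ says that its
coefficients are antiholomorphic functions. Since $\zeta^{-mk}Y_{mk}$
is a polynomial in $k$ of degree at most $r$,
$$
\sum_{k=0}^{r+1}(-1)^k\binom{r+1}{k}\zeta^{-mk}\eta_k=0 .
$$
In this identity we can vary the holomorphic and antiholomorphic
variables independently. The functions $\zeta^{-mk}$ are linearly
independent, so $\eta_0=\dots=\eta_{r+1}=0$. Hence
$\iota_{X_{mj}}\Omega=0$ for $m\ne0$. As $\Omega$ is closed, the fields
$X$ with $\iota_X\Omega=0$ form a Lie algebra. It follows that
$\Omega=0$, a contradiction.
\end{proof}

\begin{remark}\label{rem1}
Suppose that $H$ has an additional integral $F$. The poles of $F$ and
the zeros of $dF\wedge dH$ contain at most countably many irreducible
hypersurfaces. So, with countably many exceptions, $F$ is meromorphic
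and non-constant on every open piece of an energy level. If the
$H_\ep$ are equivalent to $H$, we can therefore choose $h>0$ such that
the corresponding integrals restrict to non-constant meromorphic
functions $F_\ep$ on $\Sigma$ for all $\ep$ of the sequence. Then
Lemma~\ref{lem2} provides admissible fields.
\end{remark}

\section{Gyrostats without additional integrals}\label{sec4}

In each proposition of this section we suppose that an additional
integral exists, choose $h$ as in Remark~\ref{rem1}, and contradict
Theorem~\ref{th1}. Non-zero constant factors common to a sequence
(\ref{eq8}) play no role and are omitted.

First suppose that $H^0$ depends only on $\bM$, so that $\bN$ is an
integral. Take the transversal hypersurface defined by one equation on
$\bM$, in a region where $G\ne0$. Along a solution
\begin{equation}\label{eq9}
U=G^{-2}\bM\bN^T+{\bf m}_+\bw_+^T+{\bf m}_-\bw_-^T .
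\end{equation}
Here ${\bf m}_\pm$ are the two isotropic solutions of the Poisson
equation orthogonal to $\bM$, and $\bw_\pm$ are constant isotropic
vectors orthogonal to $\bN$. On $\Sigma$ the solutions $\bM,{\bf m}_\pm$
depend only on the parameter $G$. As coordinates on $\Sigma$ we take
$\bN$ and the angle $\theta$ of rotation about $\bN$, normalized so
that $\bw_\pm$ is $e^{\pm\theta}$ times a function of $\bN$. The field
$X_G$ is a non-zero multiple of $\partial_\theta$.

If $T$ is a period of $\bM$, the shift by $T$ multiplies ${\bf m}_\pm$
by $\zeta^{\pm1}$, where $\zeta=\zeta(G)$. Let the solutions be
meromorphic and $V$ be linear in $U$. Choose a pole. The residues of
$V$ at its translates by $kT$ are
\begin{equation}\label{eq10}
\Phi_k=\varphi_0+\zeta^k\varphi_++\zeta^{-k}\varphi_-,\qquad
\varphi_\pm={\bf q}_\pm(G)\cdot\bw_\pm .
\end{equation}
The fields $X_{\Phi_k}$ have the form (\ref{eq8}) with
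$X_{\pm1,0}=X_{\varphi_\pm}$ and
$X_{\pm1,1}=\pm\varphi_\pm X_{\log\zeta}$. Since $\bN$ generates the
rotations of space, $X_{\varphi_\pm}$ moves $\bN$ in the direction
${\bf q}_\pm\times\bw_\pm$.

\begin{proposition}\label{prop1}
If the principal moments of inertia are distinct, there is no
additional integral.
\end{proposition}

\begin{proof}
The substitution $\bM\to\bM/\ep$ gives the equivalent Hamiltonians
$$
H_\ep=H_\ep^0-\ep^2\tr(A^TU),\qquad
H^0_\ep=\tfrac12(\bM-\ep\bl)\cdot{\bf J}(\bM-\ep\bl).
$$
For generic $G$ and small $\ep\geqslant0$, the quadrics
$\bM\cdot\bM=G^2$ and $H_\ep^0=h$ intersect in a smooth elliptic curve.
It meets the plane at infinity transversally at the four points
$\bv\cdot\bv=\bv\cdot{\bf J}\bv=0$. Thus, for the Hamiltonian
$H^0_\ep$, $\bM(t)$ is an elliptic function with four simple poles. Its
residues $\bv$ represent four distinct points of a conic, so they span
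$\CC^3$.

The Euler equation gives $\bv\times{\bf J}\bv=-\bv$. Hence the Poisson
equation is Fuchsian at each pole, with exponents $0,\pm1$, and its
local monodromy is unipotent. This monodromy is also a rotation about
the non-isotropic vector $\bN$, so it is trivial. Therefore all
solutions are meromorphic, and Lemma~\ref{lem2} applies to the loops
around the poles.

Put $\ep=0$. The pole of $U$ is simple, with residue $\bv\bw^T$. The
identities $UU^T=1$ and $U\bN=\bM$ give $\bw\cdot\bw=0$ and
$\bw\cdot\bN=1$. It follows that
$$
\bw=G^{-2}\bN+c_+(G)\bw_++c_-(G)\bw_-,\qquad c_+c_-\ne0 .
$$
So we obtain (\ref{eq10}) with ${\bf q}_\pm=c_\pm A^T\bv$.

Take for $T$ the period of the real motions of the Euler top encircling
an extreme principal axis $\be_3$. Then $\zeta=e^{\pm i\psi}$, where
$$
\psi=G\int_0^T\frac{J_1M_1^2+J_2M_2^2}{M_1^2+M_2^2}\,dt
$$
is the increment of the precession angle. It tends to infinity as the
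motion approaches the separatrix. Hence $\zeta$ is not constant.

Two of the four vectors $A^T\bv$, say $\bu$ and $\tilde\bu$, are
linearly independent. The ratio
$(\tilde\bu\cdot\bw_\pm)/(\bu\cdot\bw_\pm)$ is a non-constant function
of the direction of $\bw_\pm$. These two directions, together with $G$
and $\theta$, are local coordinates on $\Sigma$. Therefore the
Hamiltonian fields of $G$, $\bu\cdot\bw_\pm$ and
$\tilde\bu\cdot\bw_\pm$ span the tangent space at a generic point. This
contradicts Theorem~\ref{th1}.
\end{proof}

\begin{proposition}\label{prop2}
If $\kappa\ne0$ and $\mu_1\ne0$ in $(\ref{eq5})$, there is no
additional integral.
\end{proposition}

\begin{proof}
Combine $\bM\to\bM/\ep$ with the rotation of the body frame
$x_\pm\to\rho^{\pm1}x_\pm$, where $\rho=-2/(\mu_1\ep)$. Absorbing
constant factors in $\bu_\pm$ and putting $\nu=\mu_1^2/4$, we get
\begin{equation}\label{eq11}
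\begin{array}{l}
H_\ep=H^0_\ep+\ep\,\bu_+\cdot\bU_++\ep^2\bu_0\cdot\bU_0
+\ep^3\bu_-\cdot\bU_-,\\[1.5mm]
H^0_\ep=\frac12G^2+\frac12\kappa M_3^2+M_+-\ep\mu M_3+\ep^2\nu M_- .
\end{array}
\end{equation}
For $H_\ep^0$ we have $\omega_+=M_++2\ep^2\nu$ and
$M_3'=M_+-\ep^2\nu M_-$. Hence
$$
M_3'^{\,2}=R^2-4\ep^2\nu(G^2-M_3^2),\qquad 2M_+=M_3'+R,
$$
where $R=h-\frac12G^2-\frac12\kappa M_3^2+\ep\mu M_3$. By (\ref{eq4}),
the components $(x_+,x_3,x_-)$ of ${\bf m}_\pm$ are
\begin{equation}\label{eq12}
\Big(M_+,\ M_3\pm G,\ -\frac{(M_3\pm G)^2}{M_+}\Big)
\exp\Big(\pm G\int\frac{\omega_+}{M_+}\,d\tau\Big).
\end{equation}
For $\ep=0$, with $\kappa\ell^2=2h-G^2$, we find
$$
M_3=\ell\coth\frac{\kappa\ell\tau}{2},\quad M_+=M_3',\quad
T=\frac{2\pi i}{\kappa\ell},\quad \zeta=e^{GT}.
$$
Here $\zeta$ is not constant because $h\ne0$.

For small $\ep$ the function $1/M_3$ satisfies a regular differential
equation near its zero, and $M_+/M_3^2$ stays close to $-\kappa/2$
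there. So in a fixed disc about a pole of the limit solution, $\bM$ is
meromorphic and $\omega_+/M_+$ is holomorphic. By (\ref{eq9}) and
(\ref{eq12}), the holonomy of $H^0_\ep$ around the pole is trivial. At
$\ep=0$ the residues of $\bU_+,\bU_0,\bU_-$ at $\tau=0$ are,
respectively,
\begin{equation}\label{eq13}
-\frac{2G}{\kappa}(\bw_+-\bw_-),\qquad
\frac2\kappa\big(G^{-2}\bN+\bw_++\bw_-\big),\qquad 0 .
\end{equation}

{\it Case 1: $\bu_0\ne0$.} By Lemma~\ref{lem1} the function $u_+/u_0$
has a zero. Move it to $s=0$ by a complex rotation of space, and let
$n_+>n_0$ be the orders of $u_+,u_0$ there. Apply (\ref{eq6}) with
$\sigma=\ep^{1/(n_+-n_0)}$ and put $\delta_\ep=\ep^2\sigma^{n_0-1}$.
Then $\delta_\ep\to0$. Since $\ep\sigma^{-n_0}$ equals $\ep$ or $1$,
the potential in (\ref{eq11}) divided by $\delta_\ep$ has a limit
$$
V={\bf b}_+\cdot\bU_++{\bf b}_0\cdot\bU_0+{\bf b}_-\cdot\bU_- ,
$$
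in which $b_+(s)$ and $b_0(s)$ are non-zero multiples of $s^{n_+}$ and
$s^{n_0}$. By (\ref{eq13}) we obtain (\ref{eq10}) with
${\bf q}_\pm={\bf b}_0\mp G{\bf b}_+$. It remains to show that the
directions ${\bf q}_\pm\times\bw_\pm$ span a non-integrable plane field
in the space of $\bN$.

As a polynomial, $\bN$ is $\pm G(s-x)(s-y)/\Delta$, where $\Delta=x-y$.
The roots are ordered so that $\bw_+$ and $\bw_-$ are proportional to
$(s-x)^2$ and $(s-y)^2$. The Wronskian of $q(s)$ and $(s-x)^2$ equals
$2q(x)(s-x)+\partial_xq(x)(s-x)^2$. Hence in the coordinates $G,x,y$
our directions are given by
$$
Z_+=G\partial_G+B_+\partial_y,\qquad Z_-=G\partial_G+B_-\partial_x,
\qquad B_\pm=\mp\Delta+\tfrac12l_\pm\Delta^2,
$$
where $l_+=\partial_x\log q_+(x)$ and $l_-=\partial_y\log q_-(y)$. The
plane field is integrable if and only if
$Z_+\log B_-=Z_-\log B_+$. Expansion in $\Delta$ gives
$$
Z_+\log B_--Z_-\log B_+
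=\tfrac12\Delta\,G\,\partial_G\partial_x
\log\big(b_0(x)^2-G^2b_+(x)^2\big)+O(\Delta^2).
$$
The left side is a rational function. It is not identically zero,
because $b_+/b_0$ is not constant. This contradicts Theorem~\ref{th1}.

{\it Case 2: $\bu_0=0$.} Now the residues commute with
$P=\bu_+\cdot\bN$, and we have to use the slow variation of this
function. In virtue of (\ref{eq11}),
\begin{equation}\label{eq14}
P'={\rm const}\cdot\ep^3\,(\bu_+\times\bu_-)\cdot\bU_-
\end{equation}
with a non-zero constant. Fix a generic $P_0\ne0$ and let $\Pi$ be the
plane $P=P_0$ in the space of $\bN$. On $\Sigma$ we use two linear
coordinates along $\Pi$, the angle $\theta$, and
$\xi=(P-P_0)/\ep^3$. Theorem~\ref{th1} will be applied to the
functions $F_\ep$ written in these coordinates.

Let $g_\ep$ be the holonomy around the pole. By (\ref{eq14}) the
increment of $\xi$ is holomorphic in $\ep,\bN,\theta$, and by
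(\ref{eq13}) it vanishes at $\ep=0$. Hence
$g_\ep={\rm id}+\ep X+o(\ep)$, where $X$ does not depend on $\xi$. Each
Taylor coefficient in $\ep$ of a solution is polynomial in the initial
value of $U$. So $X=\sum X^{(m)}$ is a finite sum of fields
proportional to $e^{m\theta}$. By Lemma~\ref{lem2} and (\ref{eq13}),
the projections of $X^{(\pm1)}$ to $\Pi$ are non-zero multiples of
$\bu_+\times\bw_\pm$. They are linearly independent, since $P_0\ne0$
means that $\bu_+$ is not in the span of $\bw_+,\bw_-$.

Let $f_\ep$ be the holonomy along the period $T$. In the new
coordinates it converges to a map $f$ which fixes the point of $\Pi$
and acts by
$$
\theta\mapsto\theta+\log\zeta,\qquad
\xi\mapsto\xi+\psi_0+\psi_+e^\theta+\psi_-e^{-\theta}.
$$
The functions $\psi_0,\psi_\pm$ on $\Pi$ are found by integrating
(\ref{eq14}). The mean value of $M_-=(G^2-M_3^2)/M_+$ over the period
is $(\ell^2+G^2)/(\kappa\ell^2)$, which is not identically zero. So
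$$
\psi_0=c(G)\,(\bu_+\times\bu_-)\cdot\bN,\qquad c\not\equiv0 .
$$
Subtracting $\sum_\pm\psi_\pm e^{\pm\theta}/(\zeta^{\pm1}-1)$ from
$\xi$, we make $\psi_\pm=0$ and keep the stated properties of $X$. The
maps $f_\ep^{-k}g_\ep f_\ep^k$ now give the admissible fields
$$
(f^k)^*X=\sum_m\zeta^{mk}\Big(X^{(m)}
-k\,(X^{(m)}\log\zeta)\,\partial_\theta
-k\,(X^{(m)}\psi_0)\,\partial_\xi\Big).
$$
The four coefficients with $m=\pm1$ span the tangent space wherever
$d\zeta\wedge d\psi_0\ne0$ on $\Pi$. This holds at a generic point
provided that
$$
\bu_+\times(\bu_+\times\bu_-)
=(\bu_+\cdot\bu_-)\bu_+-(\bu_+\cdot\bu_+)\bu_-\ne0 .
$$
The vectors $\bu_\pm$ are independent by Lemma~\ref{lem1}. They are
multiples of conjugate vectors, so $\bu_+\cdot\bu_-\ne0$. We again
contradict Theorem~\ref{th1}.
\end{proof}

If the rotor is axial, the free motion has no poles. We then
degenerate the gyrostat to a Lagrange top with an isotropic vertical.

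\begin{proposition}\label{prop3}
Let $\mu_1=0$ and $(\kappa,\mu)\ne(0,0)$ in $(\ref{eq5})$. If $u_0\ne0$
and $u_+u_-/u_0^2$ is not constant, there is no additional integral.
\end{proposition}

\begin{proof}
Move a zero of $u_+u_-/u_0^2$ to $s=0$. The orders of $u_\pm,u_0$ at
this point satisfy $n_++n_->2n_0$ and $n_\pm\leqslant2$. If $n_0>0$, the
three polynomials have a common root. Hence $n_0=0$, and
$n=n_++n_-$ satisfies $1\leqslant n\leqslant4$. Apply
$\bM\to\bM/\ep$, the rotation (\ref{eq6}) with $\sigma=\ep^2$, and the
rotation $x_\pm\to\rho^{\pm1}x_\pm$ with $\rho=\ep^{n_--n_+}$. We get
\begin{equation}\label{eq15}
H_\ep=\tfrac12G^2+\tfrac12\kappa M_3^2-\nu M_3+\bu_0^\ep\cdot\bU_0
+\delta\,(\bu^\ep_+\cdot\bU_++\bu^\ep_-\cdot\bU_-),
\end{equation}
where $\nu=\ep\mu$ and $\delta=\ep^n$. Here
$u^\ep_\pm\to c_\pm s^{n_\pm}$ with $c_\pm\ne0$, and $\bu_0^\ep$ tends
to an isotropic vector ${\bf f}$ whose polynomial is constant.

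For $\delta=0$ the flow of (\ref{eq15}) is the composition of a Neumann
flow with a uniform rotation about $\be_3$. Its holonomy along closed
paths of the time plane is therefore trivial.

The limit system has the integrals $L=M_3$ and $P={\bf f}\cdot\bN$. The
flow of $P$ acts on polynomials by translations of $s$. Put
${\bs\gamma}=U{\bf f}$ and $y=\gamma_3={\bf f}\cdot\bU_0$. We have
$$
\gamma_+\gamma_-=-y^2,\qquad \gamma_\pm M_\mp=P-Ly\pm y',\qquad
M_+M_-=2h-(1+\kappa)L^2-2y.
$$
Together with (\ref{eq4}), this gives
\begin{equation}\label{eq16}
\begin{array}{l}
y'^{\,2}=P^2-2PLy+r^2y^2-2y^3,\qquad r^2=2h-\kappa L^2,\\[1.5mm]
\big(\log(\gamma_+/y)\big)'=-\kappa L-P/y .
\end{array}
\end{equation}
Let $s_0$ be the half-sum of the roots of the polynomial $\bU_0$. Its
leading coefficient is a constant multiple of $y$, so
${\bf f}\cdot(\bU_0\times\dot\bU_0)$ is a constant multiple of
$y^2s_0'$. Since $\dot\bU_0=\bN\times\bU_0$, we get
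\begin{equation}\label{eq17}
s_0'={\rm const}\cdot(P-Ly)/y^2
\end{equation}
with a non-zero constant.

For generic $L,P$ the function $y$ is elliptic. It is even about each
pole, with principal part $-2/\tau^2$. By (\ref{eq3}), the quaternion of
the corresponding Neumann solution has the form $q_0/\tau+O(\tau)$. So
the matrix $U$ of that solution has a double pole without residue. The
uniform rotation multiplies $\bU_\pm$ by $e^{\mp(\kappa L-\nu)\tau}$;
here we keep $\nu$ as a free parameter. By orthogonality of $U$, its
leading coefficient is the product of two isotropic vectors. As $y$ has
a double pole, we may write it as $\bv\,{\bf n}(x)^T$, where $v_3$ is a
non-zero constant and $v_+v_-=-v_3^2$. Consequently
\begin{equation}\label{eq18}
\mathop{\rm Res}\bU_\pm=\mp(\kappa L-\nu)\,v_\pm\,{\bf n}(x).
\end{equation}

Put $v_+=e^\theta$. The flows of $L$ and $P$ translate $\theta$ and $x$,
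so $L,P,\theta,x$ are coordinates on $\Sigma$. For $\nu=0$, the shift of
a solution by a period $T$ of $y$ is a composition of these two flows,
$(\theta,x)\mapsto(\theta+\alpha,x+\beta)$. By (\ref{eq16}) and
(\ref{eq17}),
$$
\alpha=S_L,\qquad \beta={\rm const}\cdot S_P,\qquad
S(L,P)=\oint\frac{y'\,dy}{y^2}.
$$
Take $L,P$ small, and let the cycle be a small fixed circle about $y=0$.
Expansion in $P$ gives
\begin{equation}\label{eq19}
\frac{S}{2\pi i}=r-\frac{PL}{r^3}
+P^2\Big(\frac{3}{4r^5}-\frac{15L^2}{4r^7}\Big)+O(P^3).
\end{equation}
In particular $\beta\not\equiv0$, and $\zeta=e^\alpha$ is not constant.

If $\kappa\ne0$, Lemma~\ref{lem2} and (\ref{eq18}) show that the
Hamiltonian fields of
\begin{equation}\label{eq20}
\Phi_k=L^\chi\sum_\pm\tilde c_\pm\,\zeta^{\pm k}e^{\pm\theta}
(x+k\beta)^{n_\pm},\qquad \tilde c_\pm\ne0,
\end{equation}
with $\chi=1$, are admissible. If $\kappa=0$, regard $\nu$ and $\delta$
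in (\ref{eq15}) as independent of $\ep$. The holonomy around a pole is
trivial for $\delta=0$. It is also trivial for $\nu=0$, when
(\ref{eq15}) is a Neumann system. So its difference from the identity
is divisible by $\nu\delta=\mu\ep^{n+1}$. The limit of the quotient is
found by differentiating (\ref{eq18}) in $\nu$. This gives admissible
fields of the same form (\ref{eq20}), with $\chi=0$.

The fields $X_{\Phi_k}$ have the form (\ref{eq8}). At a generic point,
the span of the $X_{\pm1,j}$ contains the vectors symplectically dual to
$$
\chi\,d\log L\pm d\theta\pm k\,d\alpha
+n_\pm\frac{dx+k\,d\beta}{x+k\beta},\qquad k=0,1,2,\dots
$$
Decompose these covectors into partial fractions in $k$. Since
$n\geqslant1$, their span contains
$$
d\alpha,\qquad \pm d\theta+d\log(L^\chi\beta^{n_\pm}),\qquad
dx-x\,d\log\beta .
$$
These four covectors are independent if
$d\alpha\wedge d\log(L^{2\chi}\beta^n)\ne0$, that is, if
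$$
n(S_{LL}S_{PP}-S_{LP}^2)-2\chi S_{LP}S_P/L\ne0 .
$$
By (\ref{eq19}), for $P=0$ and $L\to0$ this expression tends to
$$
\frac{4\pi^2}{(2h)^3}\Big[n\big(1+\tfrac32\kappa\big)+2\chi\Big].
$$
For $\kappa=0$ the bracket equals $n$. Otherwise it is greater than
$2-n/2\geqslant0$, because $\kappa>-1$. So the covectors are
independent at a generic point, contrary to Theorem~\ref{th1}.
\end{proof}

Propositions~\ref{prop1}--\ref{prop3} and Lemma~\ref{lem1}\,(iii) give
the first main result.

\begin{theorem}\label{th2}
Suppose that a gyrostat in independent constant fields has a
meromorphic first integral functionally independent of the energy.
Then either it belongs to the case {\rm(S)}, or in suitable frames
\begin{equation}\label{eq21}
\begin{array}{c}
{\bf I}=\diag\{I_1,I_1,I_3\},\qquad \bl=\lambda\be_3,\\[1mm]
A=\diag\{a,b,d\},\qquad a,b>0,\quad d(a-b)=0 .
\end{array}
\end{equation}
\end{theorem}

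\begin{remark}\label{rem2}
For two fields $\rk A=2$, so $d=0$. Thus an additional integral is
possible only if the body has an axis of dynamical symmetry which is
parallel to $\bl$ and orthogonal to the radius vectors of both centers
of forces.
\end{remark}

\section{The integrable cases}\label{sec5}

From now on (\ref{eq21}) holds, with $I_1=1$. Put
$$
C=I_3=\frac{1}{1+\kappa},\qquad a_\pm=\frac{a\pm b}{2}.
$$
The system has pendulum motions about $\be_3$ (the family $P_3$ of
\cite{Kh}). We introduce coordinates $e^y,z,x$ adapted to them. Listing
components in the order $(+,3,-)$, let ${\bs\gamma}^0=(-2z,1,0)$ and
$$
\begin{array}{l}
{\bs\alpha}_1+i{\bs\alpha}_2={\bs\eta}=2e^y(-z^2,z,1),\qquad
{\bs\alpha}_3={\bs\gamma}^0+x{\bs\eta},\\[1.5mm]
{\bs\alpha}_1-i{\bs\alpha}_2=(2e^{-y},0,0)-2x{\bs\gamma}^0-x^2{\bs\eta}.
\end{array}
$$
These formulas parametrize the open subset $\eta_-\ne0$ of
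$SO(3,\CC)$. From (\ref{eq4}),
$$
y'=\omega_3-z\omega_-,\qquad
z'=-z\omega_3+\tfrac12z^2\omega_--\tfrac12\omega_+,\qquad
x'=-\tfrac12e^{-y}\omega_- .
$$
Define the momenta by $\bM\cdot\bo=p_yy'+p_zz'+p_xx'$. Then
$$
M_3=p_y-zp_z,\qquad M_-=-p_z,\qquad M_+=z^2p_z-2zp_y-e^{-y}p_x,
$$
so that $G^2=p_y^2+e^{-y}p_xp_z$. The equations of motion in the time
$\tau$ are canonical. The potential equals
$-e^yW-2a_+xz-a_+e^{-y}-d$, where
$$
W(z,x)=a_+(1+x^2z^2)-a_-(x^2+z^2)+2d\,xz .
$$
Divide the momenta by $\ep$ and $e^y$ by $\ep^2$. This multiplies the
bracket by a constant and, up to a constant factor and summand, turns
$H$ into
\begin{equation}\label{eq22}
\begin{array}{l}
H_\ep=\frac12p_y^2+\frac12\kappa(p_y-zp_z)^2-e^yW(z,x)
-\ep\mu(p_y-zp_z)\\[1.5mm]
\phantom{H_\ep=}+\ep^2\big(\frac12e^{-y}p_xp_z-2a_+xz\big)
-\ep^4a_+e^{-y}.
\end{array}
\end{equation}
In this section $\ep$ varies in a small complex disc.

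Fix $h\ne0$. Let $\Gamma_\ep$ be the trajectory given by
$z=x=p_z=p_x=0$ and $H_\ep=h$. On $\Gamma_0$ the function $e^y$ is
proportional to $\sinh^{-2}k\tau$, where $2Ck^2=h$. So $\Gamma_0$ is
parametrized by $w=e^{2k\tau}\in\CC\setminus\{0,1\}$. Let
$\ell_1,\ell_2$ be the standard loops around $w=0$ and $w=1$. They
persist on $\Gamma_\ep$. On a section $y={\rm const}$ their holonomies
are germs $g_1,g_2$ at the origin of the space $(z,p_z,x,p_x)$,
holomorphic in $\ep$.

\begin{lemma}\label{lem3}
If the system is Liouville integrable, there is an integer $n>0$ such
that for all small $\ep$, including $\ep=0$,
\begin{equation}\label{eq23}
[g_1^n,g_2^n]={\rm id},\qquad [g_1^n,\,g_2g_1^ng_2^{-1}]={\rm id}.
\end{equation}
\end{lemma}

\begin{proof}
We use the main theorem of \cite{MRS}. Suppose that a holomorphic
Hamiltonian system is Liouville integrable with integrals meromorphic
near a non-stationary trajectory, not necessarily independent on the
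trajectory itself. Then, for each $j$, the Galois group
${\mathcal G}_j$ of the variational equation of order $j$ along it has
commutative identity component.

The group ${\mathcal G}_j$ contains the $j$-jets of the maps obtained by
continuing solutions along loops on the trajectory. The kernel of the
surjection ${\mathcal G}_j\to{\mathcal G}_1$ is unipotent, hence
connected. So all ${\mathcal G}_j$ have the same number $n$ of
components. Thus for each $\ep\ne0$ the $n$-th powers of any two
holonomy germs commute, with $n=n(\ep)$. One value of $n$ occurs for
uncountably many $\ep$. The Taylor coefficients in (\ref{eq23}) are
holomorphic in $\ep$, so this value serves for all $\ep$.
\end{proof}

\begin{proposition}\label{prop4}
If $\kappa=0$ and the system is Liouville integrable, then $\mu=0$.
\end{proposition}

\begin{proof}
At $\ep=0$ the functions $z$, $x$, $\tilde p=p_z-p_yW_z/W$ and
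$p_x-p_yW_x/W$ are integrals, so the holonomy is trivial. Also
$p_y\,d\tau=dy$. By Lemma~\ref{lem2},
$g_j={\rm id}-\ep\mu X_{\Phi_j}+O(\ep^2)$, where
$$
\Phi_j=\oint_{\ell_j}(p_y-zp_z)\,d\tau
=\Big(1-\frac{zW_z}{W}\Big)\oint_{\ell_j}dy-z\tilde p\oint_{\ell_j}d\tau .
$$
Here $\oint_{\ell_1}d\tau\ne0$, $\oint_{\ell_2}d\tau=0$ and
$\oint_{\ell_2}dy\ne0$. Hence $\{\Phi_1,\Phi_2\}$ is a non-zero constant
multiple of $(z\partial_z)^2\log W$.

If $\mu\ne0$, the terms of order $\ep^2$ in the first relation
(\ref{eq23}) show that this bracket is constant. Then the power series
of $\log W$ does not contain $z$. This is false, since the coefficient
of $z^2$ in $W$ is $a_+x^2-a_-$ and $a_+>0$.
\end{proof}

\begin{proposition}\label{prop5}
If $\kappa\ne0$ and the system is Liouville integrable, then $d=0$ and
$C=1/2$.
\end{proposition}

\begin{proof}
We extract from (\ref{eq22}) systems with two degrees of freedom of the
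form $H^0+\delta V+O(\delta^2)$, where
$$
H^0=\tfrac12p_y^2+\tfrac12\kappa(p_y-zp_z)^2-a_+e^y .
$$

First put $\ep=0$. Then $x$ is an integral and enters the equations for
$y,p_y,z,p_z$ as a parameter. If $d\ne0$, then $a_-=0$, and we have
$V=e^yz$ with $\delta=-2d\,x$. If $d=a_-=0$, we have $V=e^yz^2$ with
$\delta=-a_+x^2$. If $d=0$ and $a_-\ne0$, put $x=0$ and substitute
$(z,p_z)\to(\sigma z,p_z/\sigma)$. This gives $V=e^yz^2$ with
$\delta=-a_-\sigma^2$.

Next, in (\ref{eq22}) multiply $z,x$ by $\ep$, divide $p_z,p_x$ by
$\ep$, and let $\ep\to0$. The limit is $H^0+\frac12e^{-y}p_xp_z$. Here
$p_x$ is an integral, so we have $V=e^{-y}p_z$ with $\delta=p_x/2$.

The relations (\ref{eq23}) survive conjugations and limits. In each of
these systems they therefore hold near $z=p_z=0$ for all small $\delta$.

For $H^0$ the function $j=zp_z$ is an integral, and
$$
z'/z=-(1-C)(y'-j),\qquad y'^{\,2}=4k^2+\frac{2a_+}{C}e^y,\qquad
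4k^2=\frac{2h}{C}-\kappa j^2 .
$$
So, up to constant factors, $e^y=\sinh^{-2}k\tau$ and
$z=(\sinh k\tau)^{2(1-C)}e^{(1-C)j\tau}$. For $j\ne0$, each of our forms
$V\,d\tau$ is a non-zero multiple of
\begin{equation}\label{eq24}
w^{\beta-1}(1-w)^s\,dw,\qquad
\beta=-\frac s2+\frac{m(1-C)j}{2k},\quad w=e^{2k\tau},
\end{equation}
with the following exponents:
$$
\begin{array}{c|ccc}
V & e^yz & e^yz^2 & e^{-y}p_z\\ \hline
m & 1 & 2 & -1\\
s & -2C & 2-4C & 2C
\end{array}
$$
Since $C\ne1$, the exponent $\beta$ is a non-constant function of $j$.
Choose a small $j\ne0$ such that $\beta$ and $\beta+s$ are not rational.

The loop $[\ell_1^n,\ell_2\ell_1^n\ell_2^{-1}]$ is homologous to zero, so
the holonomy of $H^0$ along it is trivial. By (\ref{eq23}) and
Lemma~\ref{lem2}, the integral of $V\,d\tau$ along it is constant on the
section. This integral is $z^m$ times a function of $j$, hence it is
zero.

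Continuation along loops acts on a primitive of (\ref{eq24}) by affine
maps. We have just shown that the maps corresponding to $\ell_1^n$ and
$\ell_2\ell_1^n\ell_2^{-1}$ commute. Their multiplier
$e^{2\pi in\beta}$ is not $1$, so they have the same fixed point. Then
the maps corresponding to $\ell_1$ and $\ell_2$ both fix this point, and
they commute. Hence the integral of (\ref{eq24}) over the Pochhammer
contour $[\ell_1,\ell_2]$ vanishes. Up to a non-zero factor this integral
is
$$
\frac{1}{\Gamma(1-\beta)\,\Gamma(-s)\,\Gamma(\beta+s+1)} .
$$
Therefore $s$ is a non-negative integer.

If $d\ne0$, the first column of the table contradicts $C>0$. So $d=0$.
The second column now gives $C\leqslant1/2$, and the third shows that
$2C$ is an integer. Hence $C=1/2$.
\end{proof}

\begin{remark}\label{rem3}
The condition from the second column is of the kind known for systems
with exponential interaction \cite{KT}. It leaves $C=1/2$ and $C=1/4$,
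the ratios of Kowalevski and of Goryachev--Chaplygin. The third column
removes the latter.
\end{remark}

\begin{theorem}\label{th3}
A gyrostat in independent constant fields is Liouville integrable with
meromorphic integrals if and only if one of the following holds:

1) the principal moments of inertia are in the ratio $2:2:1$, the
gyrostatic momentum is parallel to the symmetry axis, and the vectors
${\bf r}_j$ lie in the equatorial plane;

2) the inertia tensor is spherical and the gyrostatic momentum is zero.
\end{theorem}

\begin{proof}
These are the known integrable cases (K) and (S). Conversely, let the
system be integrable and not in the case (S). By Theorem~\ref{th2} it
has the form (\ref{eq21}). Proposition~\ref{prop4} excludes $\kappa=0$.
Proposition~\ref{prop5} gives $I_1=2I_3$ and $d=0$, which is the case
(K).
\end{proof}

Two related questions are not settled here. The first concerns a single
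additional integral within the family (\ref{eq21}). For $a=b$ there is
the cyclic integral $M_3-\bM\cdot{\bs\alpha}_3$ (see \cite{Yeh},
\cite{BBM}). For $d=0$ and $a\ne b$, outside (K) and (S), we have
excluded Liouville integrability but not the existence of one additional
integral. The second question is whether Theorem~\ref{th3} remains true
for integrals which are analytic only on the real phase space.

\end{document}
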